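\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\Ric{\operatorname{Ric}}
\def\C{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\cH{\mathcal{H}}
\def\cE{\mathcal{E}}
\def\ii{\sqrt{-1}}
\def\ddb{\sqrt{-1}\,\partial\bar\partial}
\numberwithin{equation}{section}

\begin{document}

\title[Shrinkers and orthogonal Ricci curvature]{K\"ahler-Ricci Shrinkers with Nonnegative Orthogonal Ricci Curvature at Infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a complete gradient shrinking K\"ahler-Ricci soliton whose orthogonal Ricci curvature is nonnegative outside a compact set is the product of a compact shrinker and a Gaussian shrinker. The same holds for the Ricci curvature, and for every fixed convex combination of the two. No curvature bound is assumed. This extends the compactness theorem of Li and Ni for nonnegative orthogonal bisectional curvature, and the splitting theorem of Xu and Zhang for nonnegative Ricci curvature.
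\end{abstract}

\maketitle

\section{Introduction}

Consider a connected K\"ahler manifold $M$ of complex dimension $n$ with curvature tensor $R$, and put $H(Z)=R(Z,\bar Z,Z,\bar Z)$ for $Z\in T'M$. The {\it orthogonal Ricci curvature} of a unit vector $Z$ is
$$\Ric^\perp(Z)=\Ric(Z,\bar Z)-H(Z).$$
It is the sum of the orthogonal bisectional curvatures $B^\perp=R(Z,\bar Z,e,\bar e)$ over a unitary basis $\{e\}$ of $Z^\perp$. Hence $B^\perp\ge0$ implies $\Ric^\perp\ge0$. So does the intermediate condition of nonnegative quadratic orthogonal bisectional curvature, which asks that $\sum R_{i\bar ij\bar j}(a_i-a_j)^2\ge0$ for all unitary frames and all real $a_i$.

The study of $\Ric^\perp$ was begun by Ni and Zheng \cite{NZ}. For compact manifolds its positivity is much less restrictive than that of $B^\perp$. Ni, Wang and Zheng \cite{NWZ} showed that the K\"ahler-Einstein metric of every classical K\"ahler C-space with $n\ge2$ and $b_2=1$ has $\Ric^\perp>0$, and many of these spaces are not symmetric. The condition $\Ric^\perp\ge0$ does not force $\Ric\ge0$, as the product of two curves of curvatures $1$ and $-1$ shows.

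By a {\it shrinker} $(M,g,f)$ we mean a complete connected K\"ahler manifold with a real function $f$ such that $R_{i\bar j}+f_{i\bar j}=g_{i\bar j}$ and $f_{ij}=0$. Ni \cite{Ni} classified the shrinkers with nonnegative bisectional curvature. In the Riemannian category, Munteanu and Wang \cite{MW} proved compactness under nonnegative sectional and positive Ricci curvature. Li and Ni \cite[Theorem 1.1]{LN} then proved that {\it a shrinker with $B^\perp\ge0$ is compact unless its universal cover splits off $\C$}; see also S. Zhang \cite{Zh}. They first show that such a shrinker has $\Ric\ge0$. Recently Xu and Zhang \cite{XZ} proved that {\it a shrinker with $\Ric\ge0$ everywhere is the product of a compact shrinker and $\C^k$}, and Shi and Xu \cite{SX} gave a second proof. To our knowledge this is the strongest earlier result in this direction.

To treat the two Ricci curvatures together we set, for unit vectors $Z$,
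$$\Ric^\alpha(Z)=(1-\alpha)\Ric(Z,\bar Z)+\alpha\Ric^\perp(Z)=\Ric(Z,\bar Z)-\alpha H(Z).$$
This is one of the mixed curvatures of Chu, Lee and Tam \cite{CLT}. Our main result is the following.

\begin{theorem}\label{thm:1}
Let $(M^n,g,f)$ be a complete gradient shrinking K\"ahler-Ricci soliton. Suppose that for some constant $\alpha\in[0,1]$ one has $\Ric^\alpha\ge0$ outside a compact set. Then $M$ is holomorphically isometric to $N\times\C^k$, where $0\le k\le n$, $N$ is a compact shrinker and $\C^k$ is the Gaussian shrinker.

In particular, a shrinker which has $\Ric^\perp\ge0$ outside a compact set and has no factor $\C$ is compact.
\end{theorem}

For $\alpha=1$ the hypothesis of \cite{LN} is weakened in two ways: only a trace of $B^\perp$ has a sign, and only near infinity. For $\alpha=0$ the theorem removes the hypothesis of \cite{XZ} on an arbitrary compact set. The lower bound $0$ cannot be replaced by $-C\,d(x_0,\cdot)^{-2}$, since the irreducible noncompact shrinkers of Feldman, Ilmanen and Knopf \cite{FIK} have quadratic curvature decay.

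The noncompact shrinkers covered by Theorem \ref{thm:1} can be described exactly.

\begin{theorem}\label{thm:2}
Let $\alpha\in[0,1]$. A noncompact shrinker has $\Ric^\alpha\ge0$ outside a compact set if and only if it is $N\times\C^k$ with $k\ge1$, where $N$ is a compact shrinker with $\Ric\ge0$ and $\Ric^\alpha\ge0$. In that case both inequalities hold on the whole manifold.
\end{theorem}

By the examples of \cite{NWZ}, $N$ need not be symmetric. Symmetry does follow under a stronger curvature condition, or in low dimension.

\begin{corollary}\label{cor:3}
Let $(M^n,g,f)$ be a shrinker.

(i) If $M$ is noncompact and $B^\perp\ge0$ outside a compact set, then $M$ is the product of a compact Hermitian symmetric space and $\C^k$.

(ii) If $n=3$, $M$ is noncompact and $\Ric^\perp\ge0$ outside a compact set, then $M$ is $\C^3$, $\PP^1\times\C^2$, $\PP^1\times\PP^1\times\C$ or $\PP^2\times\C$ with its symmetric metric.

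(iii) If $n=3$ and $\Ric^\perp>0$, then $M$ is $\PP^3$ or the quadric $\mathbb{Q}^3$ with its symmetric metric.
\end{corollary}

The differential inequality for the least Ricci eigenvalue in \cite{LN} uses the sign of each $B^\perp$, while \cite{XZ} and \cite{SX} start from $\Ric\ge0$. Neither is available here. Our starting point is that $H$ stays bounded on the long vectors $\nabla'f+B$ when $B$ is bounded. In these directions $\Ric^\alpha\ge0$ is therefore very close to $\Ric\ge0$. We combine this with the divergence-free tensor $e^{-f}\Ric$, which Shi and Xu \cite{SX} test against plurisubharmonic functions, and with the limiting potential used in \cite{XZ,LZ1}.

The proof relies on the Fano fibration of Sun and Zhang \cite{SZ}, on the scalar curvature bound of Y. Li and J. Zhang \cite{LZ2}, and on the theorem of Xu and Zhang itself. We cite these three results from arXiv preprints. They are stated in Section 2, where the case $\alpha=0$ is settled. For $\alpha>0$ we prove curvature estimates in Section 3, show in Section 4 that the fibration is smooth away from its central fiber, and show in Section 5 that its base is a flat cone. A maximum principle completes the proof in Section 6.

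\section{Shrinkers with $\Ric\ge0$ at Infinity}

From now on $M$ is a noncompact shrinker, since Theorem \ref{thm:1} is trivial otherwise. We write $S=g^{i\bar j}R_{i\bar j}$, $\Delta=g^{i\bar j}\nabla_i\nabla_{\bar j}$, $\nabla'\psi=g^{i\bar j}\psi_{\bar j}\partial_i$, and
$$V=\nabla'f,\qquad X=\operatorname{Re}V,\qquad \Delta_f=\Delta-X.$$
A constant is added to $f$ so that $S+|V|^2=f$. By \cite{CZ}, $f$ is comparable to the squared distance from a point near infinity, and the volume growth is polynomial. The field $V=X-\ii JX$ is holomorphic, $JX$ is Killing, and $\mathcal L_Xg=g-\Ric$. Let $\varphi_s$ be the flow of $X$. For $\xi,\eta,\zeta\in T'M$ we have the standard identities
\begin{equation}\label{eq:basic}
\begin{gathered}
\nabla_\xi V=\xi-\Ric(\xi),\qquad \nabla_{\bar\xi}V=0,\\
R(V,\bar\xi,\eta,\bar\zeta)=(\nabla_{\bar\xi}\Ric)(\eta,\bar\zeta),\qquad \Ric(V,\bar\zeta)=\bar\zeta S.
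\end{gathered}
\end{equation}
By the last one, $e^{-f}\Ric$ is divergence-free. Thus for real $\psi\in W^{2,1}_{loc}$,
\begin{equation}\label{eq:div}
\int_M\langle\Ric,\ddb\psi\rangle e^{-f}=0,
\end{equation}
provided that the integrand and $|\Ric||\nabla\psi|e^{-f}$ are integrable.

For a holomorphic function $u$ put $W_u=\nabla'\bar u$. On any K\"ahler manifold, two holomorphic functions satisfy
\begin{equation}\label{eq:hess}
\nabla^2\langle du,dv\rangle(\xi,\bar\eta)=\langle\nabla_\xi du,\nabla_\eta dv\rangle+R(\xi,\bar\eta,W_v,\overline{W_u}),
\end{equation}
where the brackets are Hermitian. If $Vu=\lambda u$ with $\lambda$ real, then $u\circ\varphi_s=e^{\lambda s/2}u$, and consequently
\begin{equation}\label{eq:hom}
\begin{aligned}
X|du|^2&=(\lambda-1)|du|^2+\Ric(W_u,\overline{W_u}),\\
\Delta_f|du|^2&=|\nabla du|^2-(\lambda-1)|du|^2.
\end{aligned}
\end{equation}

We shall use the following known results.

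\begin{theorem}\label{thm:known}
Let $(M^n,g,f)$ be a noncompact shrinker.

(a) {\rm(Sun-Zhang \cite[Theorem 3.1, Proposition 3.10]{SZ})} $M$ is simply connected. There is a proper holomorphic map $\pi=(u_1,\dots,u_\ell)$ from $M$ onto a normal affine variety $Y\subset\C^\ell$, with connected fibers and $\pi_*\mathcal O_M=\mathcal O_Y$, such that $Vu_a=\lambda_au_a$ with $\lambda_a>0$.

(b) {\rm(Chen \cite{Chen}; Li-Zhang \cite[Theorem 1.1]{LZ2})} $0\le S\le C(n)$.

(c) {\rm(Xu-Zhang \cite[Theorem 1.2]{XZ})} If $\Ric\ge0$ on $M$, then $M$ is holomorphically isometric to the product of a compact shrinker and a Gaussian shrinker.

(d) {\rm(Naber \cite{Na}; Enders-M\"uller-Topping \cite{EMT})} If $M$ has bounded curvature, then its injectivity radius is bounded below. Moreover, for $x\in M$ and $s_j\to\infty$, the sequence $(M,\varphi_{s_j}^*g,J,x)$ subconverges smoothly to a shrinker with the same normalization.
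\end{theorem}

In (a) the $u_a$ are homogeneous generators of the coordinate ring of the base of the polarized Fano fibration. The convergence in (d) is the theorem on Type I blow-ups at a fixed point, applied to the flow $|t|\varphi^*_{-\log|t|}g$ as $t\to0^-$.

Put $k=\dim Y\ge1$, $Y^\circ=Y\setminus\{0\}$ and $M^\circ=\pi^{-1}(Y^\circ)$. As in \cite{XZ,LZ1} we introduce $g_s=e^{-s}\varphi_s^*g$, with K\"ahler form $\omega_s$, and
\begin{equation}\label{eq:rho}
\rho=\lim_{s\to\infty}e^{-s}f\circ\varphi_s=f-\int_0^\infty e^{-s}S\circ\varphi_s\,ds.
\end{equation}
By (b) the convergence is uniform and $f-C\le\rho\le f$. Also $\rho\circ\varphi_s=e^s\rho$. Orbits in $M^\circ$ go to infinity, while $\pi^{-1}(0)$ is compact and invariant, so $M^\circ=\{\rho>0\}$. Homogeneity gives $|u_a|^2\le C\rho^{\lambda_a}$. If $\Ric$ is bounded below, the Cheng-Yau gradient estimate on unit balls then gives
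\begin{equation}\label{eq:rough}
|u_a|^2+|du_a|^2\le C(1+f)^{\lambda_a}.
\end{equation}

\begin{proposition}\label{prop:zero}
Theorem \ref{thm:1} holds for $\alpha=0$.
\end{proposition}

\begin{proof}
By (b), $\Ric$ is bounded. Choose $t_0$ so that $\Ric\ge0$ where $|\pi|^2\ge t_0$. By \eqref{eq:rough} we may use the plurisubharmonic function $\psi=\max\{|\pi|^2-t_0,0\}^3$ in \eqref{eq:div}. The integrand is nonnegative, so it vanishes. Hence $\Ric(W_{u_a})=0$ on $\{|\pi|^2>t_0\}$. Shrinkers are real analytic, so this holds on $M$.

Let $W=W_{u_a}$. As $\nabla_\xi W=0$ for $\xi\in T'M$, the second Bianchi identity gives
$$(\nabla_W\Ric)(\xi,\bar\eta)=(\nabla_\xi\Ric)(W,\bar\eta)=0.$$
Conjugation gives $\nabla_{\overline W}\Ric=0$. Over a connected Zariski open subset of $Y$ the map $\pi$ is a proper submersion, and the $W_{u_a}$ span the orthogonal complement of the fibers. The eigenvalues of $\Ric$ are thus constant along horizontal lifts of paths in this subset. Every point above it is joined by such a lift to $\{|\pi|^2>t_0\}$. So $\Ric\ge0$ on a dense set, hence everywhere, and (c) applies.
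\end{proof}

\section{Curvature Estimates under $\Ric^\alpha\ge0$}

In Sections 3--5 we assume that $0<\alpha\le1$ and that, outside a compact set,
\begin{equation}\label{eq:hyp}
P(Z):=|Z|^2\Ric(Z,\bar Z)-\alpha H(Z)\ge0\qquad\text{for all }Z\in T'M.
\end{equation}
Constants may depend on the shrinker and on $\alpha$.

\begin{lemma}\label{lem:bdd}
The curvature tensor of $M$ and each of its covariant derivatives are bounded.
\end{lemma}

\begin{proof}
Let $n\ge3$. We claim that the linear map $R\mapsto P$ is injective. If $P=0$, applying $\sum\partial^2/\partial Z^i\partial\bar Z^i$ gives $(n+2-4\alpha)\Ric+Sg=0$. The trace gives $S=0$. Then $\Ric=0$, so $H=0$ and $R=0$.

A nonnegative quartic polynomial is bounded on the unit sphere by a fixed multiple of its mean, and the mean of $P$ is $\frac Sn(1-\frac{2\alpha}{n+1})$. Hence $|R|\le CS\le C$ outside a compact set. For $n=1$ the curvature is $S$. For $n=2$ we use \cite[Theorem 1.1]{MW15}: a shrinker of real dimension four with bounded scalar curvature has bounded curvature. Shi's estimates give the bounds on the derivatives.
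\end{proof}

Although $|V|^2$ grows like $f$, contracting $R$ with $V$ several times produces no growth.

\begin{lemma}\label{lem:univ}
There is a polynomial $\mathcal P(B,\bar B)$ of degree four, whose coefficients are universal contractions of $g$, $R$ and its covariant derivatives, such that $H(V+B)=\mathcal P(B,\bar B)$ on every shrinker. In particular, on $M$,
\begin{equation}\label{eq:univ}
|H(V+B)|\le C(1+|B|)^4,\qquad |\Ric(V,\bar V)|\le C.
\end{equation}
\end{lemma}

\begin{proof}
Call a tensor universal if it is such a contraction. If $\psi$ is a universal function, then $(JX)\psi=0$. Hence $V\psi=\bar V\psi=X\psi$, and this is the first variation of $\psi$ when $g$ varies in the direction $g-\Ric$. So $X\psi$ is again universal. This applies to $q=XS=\Ric(V,\bar V)$ and then to $Xq$.

Differentiating $\Ric(V,\bar\zeta)=\bar\zeta S$ and $\bar VS=q$, and using \eqref{eq:basic}, we obtain
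\begin{align*}
R(V,\bar\xi,V,\bar\zeta)&=\nabla^2S(\bar\xi,\bar\zeta),\\
R(V,\bar V,\eta,\bar\zeta)&=\nabla^2S(\eta,\bar\zeta)-\Ric(\eta-\Ric(\eta),\bar\zeta),\\
R(V,\bar V,V,\bar\zeta)&=\bar\zeta q-\overline{(\zeta-\Ric(\zeta))}\,S,\\
R(V,\bar V,V,\bar V)&=Xq-q+|\nabla'S|^2.
\end{align*}
These formulas, the third identity of \eqref{eq:basic}, and their conjugates cover every term in the expansion of $H(V+B)$ that contains $V$.
\end{proof}

\begin{proposition}\label{prop:ric}
We have $\Ric\ge-C\rho^{-1/2}g$ on $M^\circ$. Consequently, on $M^\circ$,
\begin{equation}\label{eq:mono}
g_{s'}\le\exp\big(Ce^{-s/2}\rho^{-1/2}\big)\,g_s\qquad\text{for }0\le s\le s',
\end{equation}
and $\omega_s$ converges pointwise to a locally bounded form $\omega_\infty\ge0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:bdd} we need only consider points where $f$ is large. Let $|Z|=1$ and $B=\pm f^{1/4}Z$. Then $|V+B|^2\ge f/2$ and $|H(V+B)|\le Cf$. So \eqref{eq:hyp} gives $\Ric(V+B,\overline{V+B})\ge-C$. Averaging over the two signs,
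$$\Ric(V,\bar V)+f^{1/2}\Ric(Z,\bar Z)\ge-C.$$
The first claim follows from \eqref{eq:univ} and $\rho\le f$. Integrating $\partial_sg_s=-e^{-s}\varphi_s^*\Ric$ gives \eqref{eq:mono}, which implies the convergence.
\end{proof}

\begin{lemma}\label{lem:rho}
On $M^\circ$ the function $\rho$ is $C^1$ and $\ddb\rho=\omega_\infty$. In particular $\rho$ is plurisubharmonic, lies in $W^{2,p}_{loc}$ for all $p<\infty$, and is constant on the fibers of $\pi$. The function $b=\rho-f$ satisfies $|b|+|\nabla b|+|\Delta b|\le C$ on $\{\rho\ge1\}$.
\end{lemma}

\begin{proof}
By \eqref{eq:mono}, $|d\varphi_s|\le Ce^{s/2}$ on $\{\rho\ge1\}$, and the same holds locally on $M^\circ$. Since $\nabla S$ is bounded, we may differentiate under the integral in \eqref{eq:rho}. This gives the $C^1$ statements. Next,
$$\ddb(e^{-s}f\circ\varphi_s)=\omega_s+\partial_s\omega_s.$$
Integrate over $s\in[j,j+1]$ and let $j\to\infty$. Bounded convergence gives $\ddb\rho=\omega_\infty$ as currents. Since $0\le\omega_\infty\le C\omega$ on $\{\rho\ge1\}$ and $\Delta f=n-S$, the function $\Delta b$ is bounded there. Finally, a plurisubharmonic function is constant on a compact connected analytic set.
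\end{proof}

We also need a Schwarz lemma, for which compare \cite[Proposition 4.4]{LZ1}. With bounded curvature it has a short proof.

\begin{lemma}\label{lem:schwarz}
We have $|du_a|^2\le C(1+f)^{\lambda_a-1}$. Hence $|du_a|_{g_s}$ is bounded on each compact subset of $M^\circ$, uniformly in $s\ge0$.
\end{lemma}

\begin{proof}
Drop the index and put $\mathcal D=\Delta_f+\lambda-1$. Then $\mathcal D|du|^2\ge0$ by \eqref{eq:hom}, and $\mathcal Df^p=(\lambda-1-p)f^p+O(f^{p-1})$. So there is $f_0$ such that, for every $\delta\ge0$, the function
$$\theta_\delta=f^{\lambda-1}-f^{\lambda-3/2}+\delta f^{\lambda+1}$$
satisfies $\theta_\delta>0$ and $\mathcal D\theta_\delta<0$ on $\{f\ge f_0\}$. The ratio $|du|^2/\theta_\delta$ therefore has no positive interior maximum on this set. For $\delta>0$ it tends to zero at infinity by \eqref{eq:rough}. Thus it is at most $\max_{f=f_0}|du|^2/\theta_0$, and we let $\delta\to0$. The second claim follows from
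\begin{equation}\label{eq:scale}
|du|^2_{g_s}=e^{(1-\lambda)s}|du|^2\circ\varphi_s.\qedhere
\end{equation}
\end{proof}

\section{The Fano Fibration at Infinity}

The next lemma is Kodaira's stability theorem \cite{Ko} for a sequence of complex structures. Since it is usually stated for analytic families, we include a proof. Let $B_d\subset\C^l$ denote the ball of radius $d$.

\begin{lemma}\label{lem:kod}
Let $N$ be a compact connected K\"ahler manifold with $H^{0,1}(N)=0$. Suppose that K\"ahler structures $(J_j,\omega_j)$ on $N\times B_{d+2}$ converge smoothly to the product structure. Then for large $j$ there are an open set $\Omega\supset N\times B_d$ and a proper $J_j$-holomorphic submersion $p$ from $\Omega$ onto a complex $l$-manifold, with connected fibers, which is constant on every compact connected analytic subset of $\Omega$.
\end{lemma}

\begin{proof}
For $w\in\overline{B_{d+1}}$ and a small map $\phi:N\to\C^l$ of mean zero, consider the graph of $w+\phi$. Straighten it by the shear $(x,z)\mapsto(x,z-\phi(x))$. Along the graph write
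$$J_j=\begin{pmatrix}A&*\\ \beta&D\end{pmatrix}\quad\text{on }TN\oplus\C^l.$$
The graph is complex if and only if the $\C^l$-valued $1$-form $\beta$ vanishes. For the product structure $\beta=2\ii\,\bar\partial\phi$, and $\bar\partial^*\bar\partial$ is invertible on functions of mean zero. So for large $j$ the implicit function theorem in H\"older spaces gives a small solution $\phi_{j,w}$ of
$$\bar\partial^*\beta^{0,1}=0.$$
It is smooth in $(x,w)$ and tends to zero with all derivatives. Thus the sheared structures still converge smoothly to the product structure.

From $J_j^2=-1$ we get $\beta A+D\beta=0$. Since $\beta J_N+\ii\beta=2\ii\beta^{1,0}$, it follows that $\|\beta^{1,0}\|_{W^{1,2}}\le o(1)\|\beta\|_{W^{1,2}}$. For unit vectors $v,v'\in TN$, the $\C^l$-component of the vanishing Nijenhuis tensor gives
$$\big|(\nabla_{Av}\beta)v'-(\nabla_{Av'}\beta)v+D(\nabla_{v'}\beta)v-D(\nabla_v\beta)v'\big|\le o(1)|\beta|.$$
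Replacing $A$ and $D$ by $J_N$ and $\ii$, and taking the $(0,2)$-part, we find $|\bar\partial\beta^{0,1}|\le o(1)(|\beta|+|\nabla\beta|)$. As $H^{0,1}(N)=0$ and $\bar\partial^*\beta^{0,1}=0$, we also have $\|\beta^{0,1}\|_{W^{1,2}}\le C\|\bar\partial\beta^{0,1}\|_{L^2}$. Hence $\beta=0$ for large $j$.

The complex graphs $N_w$, $w\in B_{d+1}$, are the fibers of a smooth submersion $p:\Omega\to B_{d+1}$ with $\Omega\supset N\times B_d$. The variation fields of this family are holomorphic sections of the normal bundle $\nu_w$, and they span it at each point. Choose $l$ of them which are $\C$-independent at one point. Their wedge product has no zeros, because $\nu_w$ is topologically trivial and $N_w$ is K\"ahler. So $\nu_w$ is holomorphically trivial, and $T_wB_{d+1}\to H^0(\nu_w)$ is a real isomorphism.

This isomorphism defines an almost complex structure on $B_{d+1}$ for which $p$ is holomorphic. It is integrable, since $p$ maps complex transversals diffeomorphically onto open sets. The fiber integral $p_*\omega_j^{\dim N+1}$ is a K\"ahler form on the ball, and it is exact. Hence the base contains no compact analytic set of positive dimension, and the proper mapping theorem gives the last assertion.
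\end{proof}

\begin{proposition}\label{prop:sub}
The variety $Y^\circ$ is smooth and $\pi:M^\circ\to Y^\circ$ is a submersion. For $x\in M^\circ$, every limit in Theorem \ref{thm:known}(d) is $N\times\C^k$ with $N$ compact. The fiber of $\pi$ through $x$ has diameter bounded independently of $s$ in $(M,\varphi_s^*g)$.
\end{proposition}

\begin{proof}
Let $F$ be that fiber. Each of its finitely many irreducible components has volume independent of $s$, because $\varphi_s^*\omega-\omega$ is exact. By bounded geometry and the monotonicity formula, a component has a definite amount of volume in each unit ball centered on it. Since $F$ is connected, its diameter is bounded.

By Proposition \ref{prop:ric} the limit has $\Ric\ge0$. By Theorem \ref{thm:known}(c) it is $N\times\C^l$ for some $l$. Here $N$ is Fano, so $H^{0,1}(N)=0$. Apply Lemma \ref{lem:kod} with $d$ and $j$ so large that $\Omega$, viewed in $M$, contains $F$.

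The fibers of $p$ are compact and connected, so $\pi=\iota\circ p$ on $\Omega$ with $\iota$ holomorphic. By properness, the fibers of $\pi$ over a neighborhood of $\pi(x)$ lie in $\Omega$, and $p$ is constant on them. As $\pi_*\mathcal O_M=\mathcal O_Y$, the map $p$ descends to a local holomorphic inverse of $\iota$. Thus $Y$ is smooth at $\pi(x)$, $\pi$ is a submersion along $F$, and $l=k$.
\end{proof}

Write $F_y=\pi^{-1}(y)$ and $m=n-k$. Let $\cH\subset T'M^\circ$ be the {\it horizontal} bundle, that is, the orthogonal complement of the fibers. It depends on the metric. For compact $K\subset Y^\circ$, Lemma \ref{lem:schwarz} and \eqref{eq:mono} show that on $\pi^{-1}(K)$, for all $s\ge0$,
\begin{equation}\label{eq:two}
\begin{aligned}
|\pi_*Z|&\le C_K|Z|_{g_s}&&\text{for all }Z,\\
|Z|_{g_s}&\le C_K|\pi_*Z|&&\text{for $g_s$-horizontal }Z.
\end{aligned}
\end{equation}
Here $Y^\circ$ carries the metric induced from $\C^\ell$. For the second line, recall that the horizontal lift of a vector is its shortest lift.

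Let $[\psi]_s$ denote the mean of $\psi$ over the fibers with respect to $\omega_s^m$. The $g_s$-volume of a fiber is a constant times $e^{-ms}$. So for $\psi\ge0$ the coarea formula and \eqref{eq:two} give
\begin{equation}\label{eq:coarea}
C_K^{-1}\int_K[\psi\circ\varphi_s]_s\le e^{-ks}\int_{\varphi_s(\pi^{-1}K)}\psi\,dV_g\le C_K\int_K[\psi\circ\varphi_s]_s.
\end{equation}

Since $\rho$ comes from the base, $U=\nabla'\rho=V+\nabla'b$ is horizontal, and $\omega_\infty$ annihilates vertical vectors almost everywhere. Use \eqref{eq:mono} and \eqref{eq:two} on $\{\rho=1\}$, together with $\varphi_s^*\omega_\infty=e^s\omega_\infty$. They give $C_0\ge1$ such that
\begin{equation}\label{eq:C0}
C_0^{-1}\omega\le\omega_\infty\le C_0\,\omega\qquad\text{on $\cH$ over }\{\rho\ge1\}.
\end{equation}
Put $\Lambda=2(k+1)C_0$ and
$$\varepsilon(x)=\max\big\{|H(U+Z)|:\ Z\in\cH_x,\ |Z|^2\le\Lambda\big\}.$$
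By \eqref{eq:univ} and Lemma \ref{lem:rho}, $\varepsilon$ is bounded on $\{\rho\ge1\}$. Finally, let $h_s$ be the Hermitian metric induced by $g_s$ on $\pi^*T^*Y^\circ$, so that $h_s^{a\bar b}=\langle du_a,du_b\rangle_{g_s}$.

\begin{lemma}\label{lem:limit}
For each $y\in Y^\circ$ the following hold as $s\to\infty$.

(i) $h_s$ converges uniformly on $F_y$ to one inner product $\hat h(y)$ on $T_y^*Y^\circ$.

(ii) $\sup_{F_y}\varepsilon\circ\varphi_s\to0$.
\end{lemma}

\begin{proof}
Fix $x\in F_y$ and any sequence $s_j\to\infty$. Pass to a limit $N\times\C^k$, with potential $f_\infty$, as in Proposition \ref{prop:sub}. The fiber $F_y$ stays within a bounded distance of the base point.

The holomorphic functions $v_a^j=e^{s_j/2}(u_a-u_a(x))$ satisfy $\langle dv_a^j,dv_b^j\rangle_{\varphi_{s_j}^*g}=h_{s_j}^{a\bar b}$. Since $\sqrt f$ is Lipschitz, a $\varphi_{s_j}^*g$-ball of any fixed radius about $x$ eventually lies in $\{\rho(x)/2\le\rho\le2\rho(x)\}$. By Lemma \ref{lem:schwarz}, the $v_a^j$ subconverge smoothly to Lipschitz holomorphic functions on $N\times\C^k$. These are affine functions on $\C^k$. Hence the oscillation of $h_s$ over $F_y$ tends to zero. By \eqref{eq:mono} and \eqref{eq:two}, $h_s(x)$ has a positive definite limit, and (i) follows.

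By \eqref{eq:two}, horizontal vectors of bounded $\varphi_{s_j}^*g$-length along $F_y$ are combinations of the $W_{v_a^j}$ with bounded coefficients. So any limit $Z_\infty$ of such vectors is tangent to $\C^k$. By Lemma \ref{lem:rho} and elliptic estimates, $b\circ\varphi_{s_j}$ subconverges in $C^1_{loc}$ to a function $b_\infty$. The inequality $\ddb b+\omega-\Ric\ge0$ passes to the limit, where it says that $f_\infty+b_\infty$ is plurisubharmonic. This function is therefore constant along $N$.

Now apply Lemma \ref{lem:univ}, first on $M$ and then on the limit. The numbers $H(U+Z)=H(V+\nabla'b+Z)$, taken at points of $\varphi_{s_j}(F_y)$, subconverge to
$$H\big(\nabla'(f_\infty+b_\infty)+Z_\infty\big).$$
This is zero, since the vector is tangent to the flat factor. This proves (ii).
\end{proof}

\section{Flatness of the Base}

Let $E$ be the restriction of $\Ric$ to $\cH$, with operator norm $|E|$. On a cone one expects $E$ to have size $\rho^{-1}$. We first show that on average it is smaller.

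\begin{proposition}\label{prop:L1}
Let $A_L=\{L\le\rho\le2L\}$. Then $\int_{A_L}|E|=o(L^{k-1})$ as $L\to\infty$.
\end{proposition}

\begin{proof}
Put $\delta=2\varepsilon/\rho$ and $a=E(U,\bar U)+\delta$. Suppose that $\rho$ is large and that $Z\in\cH$ has $|Z|^2\le\Lambda$. Then $|U+Z|^2\ge\rho/2$, so \eqref{eq:hyp} gives
$$E(U+Z,\overline{U+Z})\ge-\delta.$$
Taking $Z=0$ shows $a\ge0$. Averaging over $\pm Z$ with $|Z|^2=\Lambda$ shows $E+\frac a\Lambda g\ge0$ on $\cH$. By \eqref{eq:C0}, almost everywhere,
\begin{equation}\label{eq:alg}
\langle\Ric,\omega_\infty\rangle\ge C_0^{-1}\Big(|E|-\frac a\Lambda\Big)-kC_0\frac a\Lambda\ge C_0^{-1}|E|-\frac a2.
\end{equation}

Fix a smooth nondecreasing function $\zeta$ equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. For large $L$ define $\chi$ by
$$\chi(0)=0,\qquad\chi'(t)=\zeta(t/L)\,e^{(1-1/L)t}.$$
Then $\chi''\ge\chi'/2\ge0$, and \eqref{eq:alg} gives
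\begin{align*}
\langle\Ric,\ddb\chi(\rho)\rangle&=\chi''\,(a-\delta)+\chi'\langle\Ric,\omega_\infty\rangle\\
&\ge C_0^{-1}\chi'|E|-\chi''\delta.
\end{align*}
Because $\rho-f$ is bounded, $\chi''(\rho)e^{-f}\le Ce^{-\rho/L}$ everywhere, and $\chi'(\rho)e^{-f}\ge C^{-1}$ on $A_L$. In particular \eqref{eq:div} applies to $\chi(\rho)$, and it yields
$$\int_{A_L}|E|\le C\int_{\{\rho\ge L/2\}}\frac{\varepsilon}{\rho}\,e^{-\rho/L}
\le C\sum_{i\ge-1}\frac{e^{-2^i}}{2^iL}\int_{A_{2^iL}}\varepsilon.$$
By \eqref{eq:coarea}, Lemma \ref{lem:limit}(ii) and bounded convergence, $\int_{A_L}\varepsilon=o(L^k)$. The proposition follows.
\end{proof}

So far we have used only the size of $H$ to bound $\Ric$ from below. Now we read \eqref{eq:hyp} in the other direction, as an upper bound for $H$.

\begin{proposition}\label{prop:flat}
The metric $\hat h$ agrees almost everywhere with the dual of a smooth flat K\"ahler metric $\hat g$ on $Y^\circ$.
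\end{proposition}

\begin{proof}
In this proof all norms, connections, curvatures and horizontal spaces are those of $g_s$, and $[\,\cdot\,]=[\,\cdot\,]_s$. Put $\cE_s=[|E|]$. The norm of $E$ for $g_s$ is $e^s$ times the pullback by $\varphi_s$ of its norm for $g$. So Proposition \ref{prop:L1} and \eqref{eq:coarea} give
\begin{equation}\label{eq:E}
\cE_s\to0\quad\text{in }L^1_{loc}(Y^\circ).
\end{equation}
We work over a relatively compact chart of $Y^\circ$ on which, after relabeling, $u_1,\dots,u_k$ are coordinates. Let $Z_c$ be the horizontal lift of $\partial/\partial u_c$, and put
$$W_a=W_{u_a},\qquad T^a=\nabla du_a,\qquad T^a_{ce}=T^a(Z_c,Z_e).$$
By \eqref{eq:two}, the matrix $h=(h_s^{a\bar b})$, its inverse, and the vectors $Z_c$ and $W_a$ are bounded uniformly in $s$. Let $\{e_i\}$ and $\{\xi_c\}$ be vertical and horizontal unitary frames. The Laplacian $\Delta_F$ of a fiber is the vertical trace of the complex Hessian.

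{\it Step 1: the horizontal curvature.} Let $R^\cH$ be the restriction of $R$ to $\cH$, and $S^\cH=\sum R(\xi_c,\bar\xi_c,\xi_d,\bar\xi_d)$. The Bochner inequality for the nowhere vanishing holomorphic form $du_1\wedge\dots\wedge du_k$ reads
$$\Delta_F\log\det h\ge\sum_{i,c}R(e_i,\bar e_i,\xi_c,\bar\xi_c)=\operatorname{tr}E-S^\cH.$$
Integrating over a fiber gives $[S^\cH]\ge-k\cE_s$. For large $s$, \eqref{eq:hyp} holds for $g_s$ over our chart. So the quartic $|E||Z|^4-\alpha H(Z)$ is nonnegative on $\cH$. It is thus bounded on the unit sphere by a multiple of its mean, which is $|E|-\frac{2\alpha}{k(k+1)}S^\cH$. Since $\alpha>0$, we conclude that
\begin{equation}\label{eq:RH}
[|R^\cH|]\le C\cE_s.
\end{equation}

{\it Step 2: vertical derivatives.} By \eqref{eq:hess},
$$\Delta_Fh^{a\bar b}=\sum_i\langle T^a(e_i,\cdot),T^b(e_i,\cdot)\rangle+E(W_b,\overline{W_a})-\sum_cR(\xi_c,\bar\xi_c,W_b,\overline{W_a}).$$
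Let $\tau=\sum_{a,i}|T^a(e_i,\cdot)|^2$. Integrating this identity over a fiber with $a=b$ bounds $[\tau]$. The identity then bounds the mean of $|\Delta_Fh|$. Thus
\begin{equation}\label{eq:tau}
[\tau]+[|\Delta_Fh|]\le C\cE_s.
\end{equation}

{\it Step 3: horizontal derivatives.} Fiber integration commutes with $\partial$ and $\bar\partial$. So for a smooth function $\psi$,
\begin{equation}\label{eq:fib}
\begin{gathered}
\partial_c[\psi]=[Z_c\psi],\qquad\partial_{\bar c}[\psi]=[\bar Z_c\psi],\\
\partial_c\partial_{\bar c}[\psi]=\big[\nabla^2\psi(Z_c,\bar Z_c)+|Z_c|^2\Delta_F\psi\big].
\end{gathered}
\end{equation}
Together with \eqref{eq:hess}, \eqref{eq:RH} and \eqref{eq:tau}, this gives
$$\partial_c\partial_{\bar c}[h^{a\bar a}]=[|T^a(Z_c,\cdot)|^2]+O(\cE_s).$$
Integrating against a cutoff function, we see that $[|T^a_{ce}|^2]$ is bounded in $L^1_{loc}$.

Since $du_a(Z_c)=\delta_{ac}$, the vector $\nabla_{\bar Z_d}Z_c$ is vertical. Moreover, $Z_c$ is a combination of the $W_b$ with bounded coefficients, and $g_s(\nabla_{\bar Z_d}W_b,\bar e_i)=\overline{T^b(Z_d,e_i)}$. Hence $|\nabla_{\bar Z_d}Z_c|\le C\sqrt\tau$. It follows that
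$$\bar Z_dT^a_{ce}=R(Z_c,\bar Z_d,Z_e,\overline{W_a})+T^a(\nabla_{\bar Z_d}Z_c,Z_e)+T^a(Z_c,\nabla_{\bar Z_d}Z_e)$$
is bounded by $C(|R^\cH|+\tau)$. By \eqref{eq:E}--\eqref{eq:fib}, $\bar\partial[T^a_{ce}]\to0$ in $L^1_{loc}$. So along a sequence $s\to\infty$ the functions $[T^a_{ce}]$ converge weakly in $L^2_{loc}$ to holomorphic functions $t^a_{ce}=t^a_{ec}$.

{\it Step 4: the limit.} We have $Z_ch^{a\bar b}=T^a(Z_c,W_b)=\sum_eT^a_{ce}h^{e\bar b}$. Therefore
$$\partial_c[h^{a\bar b}]=\sum_e[T^a_{ce}]\,\hat h^{e\bar b}+\sum_e\big[T^a_{ce}(h^{e\bar b}-\hat h^{e\bar b})\big].$$
By Lemma \ref{lem:limit}(i) and bounded convergence, $\sup_{F_y}|h-\hat h|\to0$ in $L^2_{loc}$. So the last sum tends to zero in $L^1_{loc}$, and
$$\partial_c\hat h^{a\bar b}=\sum_et^a_{ce}\hat h^{e\bar b}$$
in the sense of distributions. As $\hat h$ is Hermitian, this equation and its conjugate determine all first derivatives. Hence $\hat h$ has a smooth representative, which is positive definite by \eqref{eq:two}. Its Chern connection is $\hat\nabla_cdu_a=\sum_et^a_{ce}du_e$. This connection is torsion-free because $t^a_{ce}$ is symmetric, and flat because $t^a_{ce}$ is holomorphic.
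\end{proof}

\section{Proofs of Theorems \ref{thm:1} and \ref{thm:2}}

We keep the assumptions of Section 3. The field $V$ descends to $Y^\circ$. The relation $\varphi_t^*g_s=e^tg_{s+t}$ and the invariance of $g_s$ under $JX$ give $\mathcal L_V\hat g=\hat g$. So the local flat unitary coordinates $w_1,\dots,w_k$ of $\hat g$ can be translated to make
$$V=\sum_aw_a\frac{\partial}{\partial w_a}.$$
They are then unique up to $U(k)$. The function $r^2=\sum|w_a|^2=|V|^2_{\hat g}$ is globally defined and positive, and $r^2\circ\varphi_s=e^sr^2$. Hence it is comparable to $\rho$. Thus $(Y^\circ,\hat g)$ is a flat cone, without its vertex, over the compact connected link $\{r=1\}$.

If $k\ge2$, the universal cover of $Y^\circ$ is a finite cover equal to $\C^k\setminus\{0\}$. We pull $M^\circ$ back to it, so that the $w_a$ become global functions. If $k=1$ we stay on $M^\circ$, where $w_1$ is defined up to a constant factor of modulus one.

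Let $w$ be one of the $w_a$. In both cases $|w|$ and $G=|dw|_g^2$ are well defined. By \eqref{eq:hom} with $\lambda=1$,
\begin{equation}\label{eq:G}
XG=\Ric(W_w,\overline{W_w}),\qquad\Delta_fG=|\nabla dw|^2.
\end{equation}
By \eqref{eq:scale}, $G\circ\varphi_s=|dw|^2_{g_s}$. Lemma \ref{lem:limit}(i) and Proposition \ref{prop:flat} therefore give
\begin{equation}\label{eq:ae}
G\circ\varphi_s\to1\quad\text{almost everywhere}.
\end{equation}
By \eqref{eq:mono}, $G\le\exp(C\rho^{-1/2})\,G\circ\varphi_s$. Letting $s\to\infty$ and using continuity,
\begin{equation}\label{eq:limsup}
G\le\exp(C\rho^{-1/2})\quad\text{everywhere}.
\end{equation}
Choose $a_0$ so large that \eqref{eq:hyp} holds on the closure of the connected open set $D=\{|w|>a_0\}$.

\begin{proposition}\label{prop:par}
The form $dw$ is parallel on $D$.
\end{proposition}

\begin{proof}
We first show that $G\le1$ on $D$. Let $\Sigma$ denote a level set of $w$; for $k=1$ this means a fiber of $\pi$. Tracing \eqref{eq:hess} over $T'\Sigma=W_w^\perp$ gives $\Delta_\Sigma G\ge G\Ric^\perp(W_w/|W_w|)$. With \eqref{eq:G} and \eqref{eq:hyp} we obtain
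\begin{equation}\label{eq:key}
(1-\alpha)XG+\alpha\Delta_\Sigma G\ge0\quad\text{on }\overline D.
\end{equation}
Suppose that $\sup_DG>1$. By \eqref{eq:limsup}, $G$ is not constant on $D$, and it attains its maximum over $\overline D$ at some point $x_0$. By \eqref{eq:G} and the strong maximum principle, every maximum point lies on $\partial D$. The field $X$ points into $D$, so Hopf's lemma gives $XG<0$ at every maximum point. Let $\Sigma\subset\partial D$ be the level set through $x_0$. It is connected.

Case 1: $\alpha<1$. Since $\Delta_\Sigma G(x_0)\le0$, we contradict \eqref{eq:key}.

Case 2: $\alpha=1$ and $k\ge2$. By \eqref{eq:key}, $G$ is subharmonic on $\Sigma$, so it is equal to $G(x_0)>1$ there. But $\Sigma$ is the preimage of an affine hyperplane, so $\rho$ is unbounded on it. This contradicts \eqref{eq:limsup}.

Case 3: $\alpha=1$ and $k=1$. Again $G$ is constant on $\Sigma$. The flow of $JX$ preserves $G$ and sweeps $\Sigma$ over the compact set $\partial D=\{r=a_0\}$. So every point of $\partial D$ is a maximum point, and $XG<0$ near $\partial D$. Let $\eta\ge0$ be a nonzero bump function supported close to $a_0^2$. Solve $(t\chi')'=\eta$ with $\chi=0$ near $t=0$. Since $\chi$ grows logarithmically, \eqref{eq:div} applies to $\chi(|w|^2)$. It gives
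$$0=\int\eta(|w|^2)\Ric(W_w,\overline{W_w})\,e^{-f}=\int\eta(|w|^2)\,(XG)\,e^{-f}<0,$$
a contradiction.

Thus $v=1-G$ satisfies $v\ge0$ and $\Delta_fv\le0$ on $D$. Either $v\equiv0$ or $v>0$. Suppose the latter. By \eqref{eq:limsup} for $w_1,\dots,w_k$, we have $\pi^*\hat g\le Cg$ on $\{r\ge1\}$. Together with $Xr^2=r^2$ and $X|w|^2=|w|^2$, this gives
\begin{gather*}
\Delta_f\big(|w|^2r^{-2}\big)=O(r^{-2}),\qquad\Delta_fr^{-2}=r^{-2}+O(r^{-4}),\\
\Delta_f\log r^2=-1+O(r^{-2}).
\end{gather*}
Put
$$\theta=\frac{|w|^2+C_1}{r^2}-\frac12,\qquad D'=\{r\ge r_0,\ |w|\ge r/2\}.$$
Choose first $C_1$ and then $r_0>1$ large. Then $D'\subset D$, and on $D'$ we have $\Delta_f\theta\ge0$ and $\Delta_f\log r^2<0$. Also $\theta\le0$ on the part of $\partial D'$ where $|w|=r/2$. The part where $r=r_0$ is compact, so there is $c>0$ with $v\ge c\theta$ on all of $\partial D'$.

For $\delta>0$ the function $v-c\theta+\delta\log r^2$ tends to $+\infty$ at infinity and has no interior minimum in $D'$. It is therefore nonnegative. Letting $\delta\to0$, we get $v\ge c/4$ on the open set $\{r>r_0,\ |w|^2>\frac34r^2\}$. This set is preserved by $\varphi_s$ for $s\ge0$, which contradicts \eqref{eq:ae}. Hence $G\equiv1$ on $D$, and \eqref{eq:G} gives $\nabla dw=0$.
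\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
By Proposition \ref{prop:zero} we may assume $\alpha>0$. Apply Proposition \ref{prop:par} to each $w_a$. Over a small ball of $Y^\circ$ on which all $|w_a|>a_0$, the fields $W_{w_1},\dots,W_{w_k}$ are parallel and span $\cH$. Since $M$ is real analytic and simply connected, they extend to parallel fields on $M$; see \cite[Chapter II, Section 10]{KN}. By de Rham's theorem $M$ is holomorphically isometric to $N\times\C^k$, with these fields tangent to $\C^k$.

A fiber of $\pi$ over the small ball is a compact and open subset of a slice $N\times\{z\}$. So $N$ is compact. Finally, $\nabla^2f=g-\Ric$ has no mixed part. Hence $f$ is the sum of a shrinker potential on $N$ and a Gaussian potential on $\C^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
By Theorem \ref{thm:1} we need only consider $M=N\times\C^k$ with $k\ge1$. Translations of $\C^k$ are isometries, so a pointwise curvature condition which holds outside a compact set holds everywhere. Let $Z_1\in T'N$ and $Z_2\in T'\C^k$ be unit vectors. For $t\in[0,1]$,
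$$\Ric^\alpha\big(\sqrt t\,Z_1+\sqrt{1-t}\,Z_2\big)=t\big((1-t)\Ric(Z_1,\bar Z_1)+t\Ric^\alpha(Z_1)\big).$$
This is nonnegative for all $t$ exactly when $\Ric(Z_1,\bar Z_1)\ge0$ and $\Ric^\alpha(Z_1)\ge0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:3}]
We use \cite[Theorem 1.2]{LN}: the universal cover of a shrinker with $B^\perp\ge0$ is a product of compact Hermitian symmetric spaces and a flat factor.

In (i), Theorem \ref{thm:1} and translation give $B^\perp\ge0$ everywhere, so this result applies. In (ii) the factor $N$ has dimension at most two. There $\Ric^\perp\ge0$ is the same as $B^\perp\ge0$, so the result applies to $N$.

In (iii), $M$ has no flat factor and is compact by Theorem \ref{thm:1}. A compact K\"ahler threefold with $\Ric^\perp>0$ is biholomorphic to $\PP^3$ or $\mathbb{Q}^3$ by \cite{NWZ}. A K\"ahler-Ricci soliton on a Fano manifold is unique up to automorphisms by \cite{TZ}, so the metric is the symmetric one.
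\end{proof}

We do not classify the compact shrinkers with $\Ric^\perp\ge0$, and we do not know whether Theorem \ref{thm:1} holds for $\alpha\notin[0,1]$. The sign of $\alpha$ is used in \eqref{eq:RH}, and the bound $\alpha\le1$ is used in Lemma \ref{lem:bdd} and Proposition \ref{prop:par}.

\end{document}
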